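# Cyclic universes and global dynamics of closed $R^n$-cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed FRW cosmologies in $f(R)=R^n$ gravity with $n>1$, positive Ricci scalar and a perfect fluid $p=w\rho$. We prove that a cyclic universe exists if and only if $\frac32(1+w)<n<\frac32$. For $n\ge\frac32$ the expansion rate changes sign at most three times, whatever the value of $w$. For the theories $n=\frac32(1+w)$, which contain Einstein static models, a first integral and a monotone function allow us to classify the past and future of every solution. The Einstein static point is nonlinearly unstable for all $n$, including dust and the range in which it is a linear centre. In that range we obtain an asymptotic formula for the number of bounces of nearby solutions.

## 1. Introduction

Gravitational actions that are nonlinear in the curvature can produce accelerated expansion without exotic matter [1]. The power law $f(R)=R^n$ is the standard test case. Its equilibrium points and their linear stability are known for FRW and several anisotropic models [2, 3, 4]. General solutions have been found for flat vacuum models, for some flat models with a fluid, and for curved vacuum models with $n=3/2$ [5]. Global results require a regular state space and monotone functions, and this approach has been developed for quadratic Lagrangians by Alho and collaborators [6, 7].

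In $R^n$-gravity an Einstein static universe exists when $n=\frac32(1+w)$ [8]. Goheer, Goswami and Dunsby [9] compactified the closed FRW state space of these theories and determined its equilibria and their local stability. They found the static point to be a saddle for $w>0$ and a neutrally stable centre for $-\frac13<w<0$, while the linear theory did not decide the case of dust. They also found numerical solutions whose expansion rate changes sign twice. Seahra and Böhmer [10] confirmed the linear homogeneous stability for $w<0$, and showed that inhomogeneous modes are unstable there.

Local analysis does not say where a general orbit goes or how often it bounces. Carloni, Dunsby and Solomons [11] derived conditions for a single bounce, and left open both the number of bounces and the existence of cycles. Oscillating solutions have since been studied for other Lagrangians [12, 13], but we know of no answer for $R^n$-gravity.

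In this paper we decide the existence of cycles for all $n>1$ and all constant $w$ (Theorem 1). For the theories of [9] we replace the local analysis by a classification of all orbits (Theorem 2), and we determine the nonlinear dynamics near the static point (Theorems 3 and 4). Two conclusions of [9] change: the centre is unstable, and Big Bang solutions do exist.

We use the signature $(-+++)$ and set $8\pi G$ and the speed of light equal to one.

## 2. The Field Equations

Let $H=\dot a/a$ and $F=nR^{n-1}$. For a closed FRW metric the Friedmann and trace equations are

$$H^2+\frac1{a^2}=-H\frac{\dot F}{F}+\frac{n-1}{6n}R+\frac{\rho}{3F},\tag{1}$$

$$3(\ddot F+3H\dot F)=(n-2)R^n+(1-3w)\rho .\tag{2}$$

They are completed by

$$R=6\left(\dot H+2H^2+a^{-2}\right),\qquad \dot\rho=-3(1+w)H\rho .\tag{3}$$

Throughout, $n>1$, and a *solution* is a maximal solution with $a,R,\rho>0$. Thus $df/dR$ and $d^2f/dR^2$ are positive. This is the interior of the state space of [9]. We do not continue solutions through $R=0$, where the field equations degenerate.

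A *turning point* is a time at which $H$ changes sign. It is a *bounce* if $a$ has a minimum there and a *recollapse* if $a$ has a maximum. A solution is *cyclic* if $a(t)$ is periodic and not constant. Flat and open models with $R>0$ have $\dot H>0$ whenever $H=0$, so only closed models can have more than one turning point.

## 3. Dynamics of closed FRW spacetimes

A prime denotes the derivative with respect to conformal time $\eta$, where $dt=a\,d\eta$. We introduce the constants

$$\beta=2n-3,\qquad \mu=2n-3(1+w),$$

and the variables

$$h=\frac{a'}{a}=\dot a,\quad v=\frac{a^2R}{6},\quad \phi=v^{n-1},\quad P=\phi'-\beta h\phi,\quad m=\frac{\rho a^{2n}}{3\cdot 6^{n-1}} .$$

The Friedmann equation becomes

$$\frac mn=hP+G(\phi),\qquad G(\phi)=\phi\Big(1-\frac{n-1}{n}v\Big).\tag{4}$$

Since $dG/d\phi=1-v$, the function $G$ rises from $0$ to its maximum $G(1)=1/n$. It then decreases, and vanishes at $\hat\phi=(n/(n-1))^{n-1}$.

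Equations (3) give $h'=v-1-h^2$ and $m'=\mu hm$. Using $a^2F'=n6^{n-1}a^{1-\beta}(P-h\phi)$, we write (2) as

$$(P-h\phi)'+(1-\beta)h(P-h\phi)=\frac{(\beta-1)v^n+(1-\beta+\mu)m}{n}.$$

By (4) this reduces to

$$(P-h\phi)'=(\beta-1)\phi h'+\mu m/n.\tag{5}$$

The field equations are therefore equivalent to

$$\begin{aligned}h'&=v-1-h^2,\\ \phi'&=P+\beta h\phi,\\ P'&=hP+\beta(v-1)\phi+\mu m/n,\end{aligned}\tag{6}$$

with $m$ given by (4). This system is analytic on $\phi>0$ and preserves the sign of $m$. It has the time reversal symmetry $(\eta,h,\phi,P)\to(-\eta,-h,\phi,-P)$. We will also use two of its equations in the form

$$a''=(v-1)a,\qquad \Big(\frac Pa\Big)'=\frac{\beta(v-1)\phi+\mu m/n}{a}.\tag{7}$$

Our main tool is the function

$$E=P-h\phi+(1-\beta)\int_0^h(1+\zeta^2)^{n-1}d\zeta .$$

By (5) it satisfies

$$E'=-(1-\beta)D+\frac{\mu m}{n},\qquad D=(v-1-h^2)\big[v^{n-1}-(1+h^2)^{n-1}\big].\tag{8}$$

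The two factors of $D$ have the same sign. Hence $D\ge0$, with equality exactly when $h'=0$.

**Lemma 1.** *Given $C,\tau>0$, there is a $P_0$ with the following property. If $|h|\le C$, $\phi\le C$ and $P\le-P_0$ at some time, then $\phi$ decreases strictly to zero within conformal time $\tau$, and $h$ stays bounded. If instead $P\ge P_0$, the same holds backwards in time.*

*Proof.* While $\phi\le C$, the first equation of (6) bounds $h$ on a time interval depending only on $C$. On this interval $P'=(1+\mu)hP+O(1)$. Hence $\phi'\le-C_1P_0+C_2$, with $C_1>0$ and $C_2$ independent of $P_0$. Take $P_0$ large. The second statement follows by time reversal. ∎

At a zero of $h$ we have $h'=v-1$. If this vanishes, then $h''=P/(n-1)$. If that vanishes too, then $h'''=\mu/[n(n-1)]$. So away from equilibria the zeros of $h$ have order at most three.

**Lemma 2.** *Let $n<2$ and $\mu\le0$. Let $\mathcal C$ be a compact subset of $\{h=0,\ \phi>0,\ m\ge0\}$ containing no equilibrium. The number of times a solution meets $\mathcal C$ has a bound independent of the solution.*

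*Proof.* By compactness and Rolle's theorem there is a $\tau>0$ such that every orbit starting in $\mathcal C$ exists on $[0,\tau]$ and has at most three zeros of $h$ there. In particular $h$ is not constant. By (8) and compactness, $E$ drops by at least a fixed positive amount over $[0,\tau]$. The claim follows because $E$ is non-increasing and is bounded on $\mathcal C$. ∎

## 4. Qualitative Analysis of the state space

### 4.1 Bounces and cyclic universes

**Theorem 1.** *Let $n>1$ and let $w$ be any constant.*

1. *If $n\ge\frac32$, every solution has at most three turning points, and at most two when $\mu=0$. These bounds are attained for every such $(n,w)$.*
2. *If $n<\frac32$ and $\mu<0$, the number of turning points has a bound depending only on $n$ and $w$.*
3. *If $n<\frac32$ and $\mu=0$, every solution has finitely many turning points, but there is no common bound.*
4. *If $n<\frac32$ and $\mu>0$, there is a cyclic solution with one bounce and one recollapse per period.*

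*In particular, a cyclic solution exists if and only if $\frac32(1+w)<n<\frac32$.*

The proof of part 1 is a sign argument of the kind used for tridiagonal cooperative systems [14]. Part 4 shoots between two moments of time symmetry, an idea familiar from closed scalar field models [15].

*Proof of part 1.* Here $\beta\ge0$. Suppose $\mu\ge0$, and let a recollapse at $\eta_1$ and a bounce at $\eta_2>\eta_1$ be consecutive turning points. By (7), $v<1$ somewhere between them, while $v(\eta_2)\ge1$.

Put $\eta_*=\sup\{\eta<\eta_2: v<1\}$. At $\eta_*$ we have $\phi'\ge0$ and $h\le0$, so $P\ge0$. On $[\eta_*,\eta_2]$ we have $v\ge1$, so $P/a$ is non-decreasing by (7). At $\eta_2$ the solution therefore lies in

$$\{h\ge0,\ \phi\ge1,\ P\ge0\}.$$

For $m>0$ the vector field (6) does not point outwards on any face of this set. The solution stays in it and has no further turning point. Thus the sequence recollapse, bounce, recollapse is impossible.

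If $\mu\le0$, the same argument with the inequalities reversed excludes the sequence bounce, recollapse, bounce. Either exclusion allows at most three turning points. For $\mu=0$ both apply, and at most two are allowed.

For $\mu\neq0$, the solution through $(h,\phi,P)=(0,1,0)$ has a triple zero of $h$. A small change of $\phi(0)$ that gives $h'(0)$ the sign of $-\mu$ splits it into three turning points. For $\mu=0$, the solution through $(0,1,P)$ with $P\ne0$ has a double zero, which a small change of $h(0)$ splits into two. All these data have $m$ close to $1$, so $\rho>0$.

*Proof of parts 2 and 3.* It suffices to count bounces. At a bounce, $1\le\phi<\hat\phi$ by (4). Take $P_0$ from Lemma 1.

If $P\le-P_0$ at a bounce, then $\phi$ is strictly monotone from then on. By (7) and Rolle's theorem, $a'$ has at most one further zero. The time reverse applies when $P\ge P_0$. So all but at most four bounces lie in

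$$\mathcal C=\{h=0,\ 1\le\phi\le\hat\phi,\ |P|\le P_0\}.$$

For $\mu<0$ this set contains no equilibrium, and Lemma 2 proves part 2.

For $\mu=0$, $m$ is constant. If $m<1$, we apply Lemma 2 to the part of $\mathcal C$ with that value of $m$. If $m>1$, equation (4) forbids $h=0$. If $m=1$, it allows $h=0$ only at $\phi=1$, where the zero is double or the solution is static. Hence

$$\text{for }\mu=0,\text{ solutions with }m\ge1\text{ have no turning points.}\tag{9}$$

The absence of a common bound follows from Theorem 4 below.

*Proof of part 4.* Put $b=-\beta\in(0,1)$. The last equation of (6) reads

$$P'=(1+\mu)hP+\psi,\qquad \psi=\phi\Big[b(1-v)+\mu\Big(1-\frac{n-1}{n}v\Big)\Big].$$

The square bracket is strictly decreasing in $v$ and is positive for $v\le1$.

For $\phi_0\in(0,1)$, start at $(0,\phi_0,0)$ at $\eta=0$, so that $m(0)=nG(\phi_0)>0$. Since $h'(0)<0<P'(0)$, the orbit enters the wedge $\mathcal W=\{h<0<P\}$. In $\mathcal W$ the quantity $m$ decreases, and

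$$\phi'=P+b|h|\phi>0,\qquad G(\phi)=m/n+|h|P>0.\tag{10}$$

In particular $\phi<\hat\phi$.

*(a) The orbit leaves $\mathcal W$ at a finite time $\eta_e$.* By (10), $P$ and $|h|$ are integrable while the orbit is in $\mathcal W$. So $a$ stays between positive constants, and (7) excludes blow-up. If the orbit remained forever, then $a$, $\phi$ and $m$ would have positive limits. Integrability of $a'$ would force $v\to1$ by (7). Then $(P/a)'$ would have a positive limit, contradicting the integrability of $P$.

*(b) The exit is transversal.* If $h(\eta_e)=0$, then $a''$ changes sign in $(0,\eta_e)$. Since $v$ increases, $v(\eta_e)>1$ and $h'(\eta_e)>0$. If $P(\eta_e)=0$, then $(Pa^{-1-\mu})'=\psi a^{-1-\mu}$ changes sign in $(0,\eta_e)$, so $P'(\eta_e)<0$. The disjoint sets

$$S_h=\{\phi_0: h(\eta_e)=0<P(\eta_e)\},\qquad S_P=\{\phi_0: P(\eta_e)=0>h(\eta_e)\}$$

are therefore open.

*(c) $S_h$ is not empty.* For $\phi_0=1$ we have $P'(0)>0$, $h'(0)=h''(0)=0$ and $h'''(0)>0$. So for a small $\tau$, $P'>0$ on $[0,\tau]$ and $h(\tau)>0$. Both properties persist for $\phi_0$ slightly below $1$, and such $\phi_0$ lie in $S_h$.

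*(d) $S_P$ is not empty.* Suppose that $h(\eta_e)=0$ along a sequence $\phi_0\to0$. We first show that $\eta_e$ stays bounded. Fix $\phi_1=v_1^{n-1}\in(1,\hat\phi)$ and $\sigma>0$ with $2\sigma^2<v_1-1$. The motion has three stages, each of bounded duration.

- While $v\le\frac12$ we have $h'\le-\frac12-h^2$. This cannot last longer than $\pi/\sqrt2$.
- From $v=\frac12$ to $v=v_1$, (10) gives $\phi'\ge2\sqrt{b\phi\,[G(\phi)-G(\phi_0)]}$. This has a positive lower bound for small $\phi_0$.
- For $v\ge v_1$ we have $(\ln\phi)'\ge b\sigma$ as long as $|h|\ge\sigma$. Once $|h|<\sigma$, we have $h'>\sigma^2$ until the exit.

Now $E(0)=0$ and $E(\eta_e)=P(\eta_e)\ge0$. Integrating (8) gives

$$P(\eta_e)+(1+b)\int_0^{\eta_e}D\,d\eta\le\mu\,G(\phi_0)\,\eta_e\to0.\tag{11}$$

Also $G(\phi(\eta_e))=m(\eta_e)/n\to0$ and $\phi(\eta_e)>1$. The exit points thus converge to $(0,\hat\phi,0)$. At that point $D>0$, so the integral of $D$ over a fixed short interval before $\eta_e$ has a positive lower bound. This contradicts (11), and all small $\phi_0$ lie in $S_P$.

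Since $(0,1)$ is connected, some $\phi_0$ lies in neither set. For it $h(\eta_e)=P(\eta_e)=0$. By time reversal, $a$ is even about both $0$ and $\eta_e$, and so has period $2\eta_e$. It decreases strictly on $(0,\eta_e)$, which completes the proof. ∎

### 4.2 Past and future states

From now on $\mu=0$, that is $n=\frac32(1+w)$. Then $m$ is a first integral. The function $E$ is monotone, and is conserved when $n=2$. We abbreviate

$$c=2n^2-2n-1,\qquad n_+=\frac{1+\sqrt3}{2},\qquad \gamma=\frac{2-n}{(n-1)(2n-1)},$$

and note that $c$ has the sign of $n-n_+$.

The equilibria of (6) form the curve $v=1+h^2$, $P=-\beta h\phi$. This is the line $\mathcal{LC}$ of [9], and it contains the static point $\mathcal{ES}=(0,1,0)$. On it $m=M(h)$, where

$$M(h)=(1+h^2)^{n-1}(1-ch^2),\qquad \frac{dM}{dh}=-2nh(1+h^2)^{n-2}(\beta+ch^2).\tag{12}$$

Each level of $m$ therefore contains finitely many equilibria.

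**Table 1.** Future states, labelled as in [9]. The time $t_*$ is finite.

| Type | Range of $n$ | Behaviour | Generic |
|---|---|---|---|
| $\mathcal N_-$ | $n>1$ | $R\to0$, $a\to a_*>0$, $H\to H_*<0$ as $t\to t_*$ | yes |
| $\mathcal L_-$ | $\frac54<n<\frac52$ | $a\to0$, $(t-t_*)H\to\frac12$, $\frac{d\ln F}{d\ln a}\to-1$ | yes |
| $\mathcal B_-$ | $n<\frac52$ | $a\to0$, $(t-t_*)H\to\frac12$, $\frac{d\ln F}{d\ln a}\to4-2n$ | no |
| $\mathcal A_-$ | $\frac54<n\le n_+$ | $a\to0$, $(t-t_*)H\to1/\gamma$ | no |
| $\mathcal A_+$ | $n>n_+$ | $a\to\infty$, $\dot H/H^2\to-\gamma>-1$ | yes |
| $\mathcal{LC}$ | $n>1$ | $\dot a\to h_*\neq0$ with $M(h_*)=m$ | only for $h_*>0$, $\beta+ch_*^2<0$ |
| $\mathcal{ES}$ | $n>1$ | $m=1$, see Theorem 3 | no |

**Theorem 2.** *Let $n=\frac32(1+w)>1$. Every solution has exactly one of the futures in Table 1, and its past is the time reverse of one of them. Each generic type occurs for a non-empty open set of initial data; for $\mathcal{LC}$ this happens exactly when $n<\frac32$. The data with a non-generic future have measure zero.*

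*Proof.* Let $\eta_+\le\infty$ be the final conformal time. Call a solution *returning* if, along some sequence $\eta_j\to\eta_+$, $h$ is bounded and $\phi$ stays in a compact subset of $(0,\infty)$.

*Step 1: a returning solution converges to an equilibrium.* By Lemma 1, $P(\eta_j)$ is bounded. Indeed, a large negative value would force $\phi\to0$, and a large positive value would make the solution begin just before $\eta_j$. So $\eta_+=\infty$ and the orbit has a limit point in $\phi>0$.

If $n\neq2$, the monotone function $E$ converges, and so $D=0$ along every orbit of the limit set. On such an orbit $h$ and $v$ are constant. The limit set thus consists of equilibria on one level of $m$, and is finite. An orbit with an isolated limit point converges to it.

If $n=2$, then $E$ is constant and (6) gives $h''=E+2h(1+h^2)$. The right-hand side increases with $h$ and has one zero $h_*$, so $(h-h_*)^2$ is convex in $\eta$. Being bounded along $\eta_j$, it is non-increasing. Hence $h$ converges, the limit must be $h_*$, and $h'\to0$. Then $\phi=1+h^2+h'$ and $P=E+h\phi$ converge as well.

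From now on the solution is not returning.

*Step 2: $h^2$ is eventually monotone.* Otherwise its local maxima and minima both accumulate at $\eta_+$. At a critical point of $h^2$ with $h\ne0$ we have $v=1+h^2$, and (4) gives

$$(h^2)''=\frac{2v}{n(n-1)\phi}\,[m-M(h)].$$

If $c>0$, then $M\to-\infty$ as $|h|\to\infty$, so $h$ is bounded at the maxima. If $c\le0$, then $M\to+\infty$, so $h$ is bounded at the minima. At these times either $\phi=(1+h^2)^{n-1}$, or $h=0$ and $G(\phi)=m/n$. The solution would be returning, a contradiction.

*Step 3: if $h$ is bounded, the type is $\mathcal N_-$.* In this case $\phi\to0$ or $\phi\to\infty$. If $\phi\to\infty$, equation (4) gives $h\phi'\sim(n-1)v\phi/n$. Then $d\ln|h|/d\ln\phi\to n/(n-1)$, and $h$ is unbounded. So $\phi\to0$ and $hP\to m/n>0$.

It follows that $|P|$ and $|\phi'|$ are eventually bounded below. Thus $P$ and $\phi'$ are negative, and $\eta_+<\infty$. The equation for $P$ is linear with bounded coefficients, so $P$ has a finite negative limit. The same is then true of $h$, and $a$ and $t$ have finite limits with $a_*>0$.

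*Step 4: variables for $|h|\to\infty$.* Put $N=\ln a$ and

$$K=\frac1{h^2},\qquad Y=\frac v{h^2},\qquad \Omega=\frac{m}{nh^2\phi},\qquad Y_A=2-\gamma=\frac{n(4n-5)}{(n-1)(2n-1)} .$$

By (4), $d\ln\phi/dN=\Omega-K+(n-1)Y/n+\beta$. Therefore

$$\begin{aligned}\frac{dK}{dN}&=2K(1+K-Y),\\ \frac{dY}{dN}&=Y\Big[\frac{2n-1}{n}(Y_A-Y)+\frac{\Omega+\beta K}{n-1}\Big],\\ \frac{d\Omega}{dN}&=\Omega\Big[5-2n-\Omega+3K-\frac{3n-1}{n}Y\Big].\end{aligned}\tag{13}$$

We also have

$$\Omega Y^{n-1}=\frac mnK^n,\qquad \frac{\dot H}{H^2}=Y-K-2,\qquad \frac{d\ln F}{dN}=\frac{d\ln\phi}{dN}-2(n-1).\tag{14}$$

Note that $Y_A-1=c/[(n-1)(2n-1)]$. We write $u=Y-1-K=d\ln|h|/dN$.

*Step 5: $h\to+\infty$.* Eventually $u\ge0$ by Step 2. So $Y\ge1$, $\phi\to\infty$ and $\Omega/K\to0$. The second equation of (13) bounds $Y$, and hence $N\to\infty$. If $n>n_+$, the same equation gives $Y\to Y_A$. This is type $\mathcal A_+$.

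If $n\le n_+$, then eventually

$$\frac{du}{dN}=Y\Big[\frac{n\Omega+c-K}{n(n-1)}-\frac{2n-1}{n}u\Big]+2Ku\le-\frac u2 .$$

So $u$ is integrable and $h$ is bounded, a contradiction.

*Step 6: $h\to-\infty$.* Eventually $Y\le1+K$. Then $u$ is bounded, and so $T=-N\to\infty$. The variable $\Omega$ is bounded too, because $d\Omega/dT\ge\Omega(\Omega-C)$ would otherwise make it blow up at finite $T$. By (14), $\min(\Omega,Y)\to0$.

Consequently $\xi=\Omega-Y$ satisfies $d\xi/dT=g(\xi)+o(1)$, where

$$g(\xi)=\begin{cases}\xi(\xi+2n-5),&\xi\ge0,\\[2pt] -\frac{2n-1}{n}\,\xi\,(Y_A+\xi),&\xi\le0.\end{cases}$$

A value with $g\neq0$ can eventually be crossed in one direction only. So $\xi$ converges, and its limit is a zero of $g$. The possible limits of $(Y,\Omega)$ are:

- $(0,0)$, which is $\mathcal L_-$;
- $(0,5-2n)$ with $n<\frac52$, which is $\mathcal B_-$;
- $(Y_A,0)$ with $0<Y_A\le1$, which is $\mathcal A_-$.

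In each case (14) shows that $d(1/H)/dt$ has a positive limit. This gives a finite $t_*$ and the entries of Table 1.

It remains to restrict $n$ for $\mathcal L_-$, where $K$ decays exponentially in $T$. If $n\le\frac54$, then $\Omega$ also decays exponentially, and $d\ln Y/dT\ge-(\Omega+\beta K)/(n-1)$ prevents $Y\to0$. If $n\ge\frac52$, then $d\ln\Omega/dT\ge-3K$ prevents $\Omega\to0$.

*Step 7: genericity.* Lemma 1 gives an open set of data of type $\mathcal N_-$. For either sign of $h$, the variables $(K,Y,\Omega)$ are coordinates filling the open octant. In the stated ranges of $n$, and with time directed to the future, $\mathcal L_-$ and $\mathcal A_+$ are sinks of (13). Their eigenvalues are, respectively,

$$\Big(-2,\ -\frac{4n-5}{n-1},\ 2n-5\Big),\qquad \Big(2(1-Y_A),\ -\frac{2n-1}{n}Y_A,\ 2n(1-Y_A)\Big).$$

The points $\mathcal B_-$ and $\mathcal A_-$ have the positive eigenvalues $5-2n$ and $(2n-1)Y_A/n$. By the centre-stable manifold theorem, the orbits converging to them form a null set.

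Within its level of $m$, a point of $\mathcal{LC}$ with $h_*\ne0$ has a Jacobian with trace $(\beta-1)h_*$ and determinant $-2(\beta+ch_*^2)/(n-1)$. Discard the finitely many critical values of $M$, which include $m=1$. On the other levels the point is a sink if $h_*>0$ and $\beta+ch_*^2<0$. Such points exist exactly when $n<\frac32$. Every other point has an eigenvalue with positive real part, and Fubini's theorem gives the claim about measure. The pasts follow by time reversal. ∎

For $n\le n_+$ the value of $m$ decides the fate of an expanding universe.

**Corollary.** *Let $1<n\le n_+$ and $\mu=0$, and let a solution be expanding at some time. If $m>1$, it tends to the unique expanding point of $\mathcal{LC}$ with $M(h_*)=m$. If $m=1$, it tends to $\mathcal{ES}$. If $m<1$, it recollapses and has finite total lifetime.*

*Proof.* By (12), $M$ increases strictly from $1$ to $\infty$ as $|h|$ grows. For $m\ge1$, (9) gives $h\ge0$ forever, and Table 1 leaves only convergence to an equilibrium. For $m<1$ there is no equilibrium, and all remaining types end at a finite time while contracting. The same applies to the time reverse. ∎

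### 4.3 Stability of the Einstein Static model

**Theorem 3.** *For every $n=\frac32(1+w)>1$ the point $\mathcal{ES}$ is Lyapunov unstable. A non-static solution converging to it in the future behaves as follows.*

1. *If $n>\frac32$, then $a$ tends to a positive constant.*
2. *If $n=\frac32$, then either $a\propto(t-t_0)^{1/2}$, or $a\sim C(t_*-t)^{3/2}$ at a finite time $t_*$.*
3. *If $n<\frac32$, then $a\sim C\,t^{1/(3-n)}$ as $t\to\infty$.*

*Proof.* By (12), $M(h)-1$ has one sign for small $h\neq0$. It is positive if $n<\frac32$ and negative if $n\ge\frac32$. On the other hand, $m=1+nhP$ at $\phi=1$, so $m-1$ takes both signs arbitrarily near $\mathcal{ES}$. Choose data with the sign that $M-1$ does not take. If the orbit stayed in a fixed small neighbourhood of $\mathcal{ES}$, Step 1 above would make it converge to an equilibrium there. No such equilibrium lies on its level, so $\mathcal{ES}$ is unstable.

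*Case $n>\frac32$.* The eigenvalues at $\mathcal{ES}$ are $0$ and $\pm\sqrt{2\beta/(n-1)}$, and the centre manifold is the curve of equilibria. Convergence is therefore exponential, and $\int h\,d\eta$ is finite.

*Case $n=\frac32$.* By (7), $\dot\phi=P/a$ is a constant $q$. If $q=0$, then $\phi\equiv1$ and $a''=0$, which gives $a\propto(t-t_0)^{1/2}$. If $q\ne0$, then $\phi-1=q(t-t_*)$ and $a=P/q\to0$. Equation (4) reads $qa\dot a=(\phi-1)^2(\phi+2)/3$, so $a^2\sim\frac23q(t-t_*)^3$.

*Case $n<\frac32$.* We treat all $m\le1$ close to $1$, since this is needed below. Put

$$b=3-2n,\qquad \omega^2=\frac{2b}{n-1},\qquad k=\frac{1+b}{4b},\qquad \delta^2=\frac{4b(1-m)}{n}.$$

Let $x=\phi-1$, $s=\phi'$ and $r=|(x,s,E)|$. To first order $s=P-bh$ and $E=P+bh$. So $(x,s,E)$ are local coordinates, and

$$h=\frac{E-s}{2b}+O(r^2).\tag{15}$$

Expanding (6), (8) and (4) gives

$$x'=s,\qquad s'=-\omega^2x+O(r^2),\qquad E'=-2k\omega^2x^2+O(r^3),$$

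$$s^2+\omega^2x^2=E^2+\delta^2+O(r^3).\tag{16}$$

As in the method of averaging [16], we remove the oscillating part of $E'$ by setting $Z=E-kxs$. Then $Z'=-k(s^2+\omega^2x^2)+O(r^3)$.

By (16), for $r$ below a small constant $r_0$, both $r$ and $(s^2+\omega^2x^2)^{1/2}$ are comparable to $\varrho=(Z^2+\delta^2)^{1/2}$. With $\theta=\arg(s+i\omega x)$ we obtain, uniformly in $\delta$,

$$Z'=-k\varrho^2\,[1+O(\varrho)],\qquad \theta'=\omega+O(\varrho).\tag{17}$$

A solution converging to $\mathcal{ES}$ has $\delta=0$ and $Z>0$. Then $(1/Z)'=k+O(Z)$, so $Z=(k\eta)^{-1}+O(\eta^{-2}\ln\eta)$. Integrating (15), and using $s=x'$ and $2bk=2-n$, we find

$$\ln a=\frac{\ln\eta}{2-n}+\text{const}+o(1).$$

Since $dt=a\,d\eta$, this gives $a\sim Ct^{1/(3-n)}$. ∎

### 4.4 The number of bounces near the Einstein Static model

**Theorem 4.** *Let $1<n<\frac32$ and $\mu=0$. There is a neighbourhood $U$ of $\mathcal{ES}$ such that, as $m\uparrow1$, every solution on the level $m$ that meets $U$ has*

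$$\frac{3-2n}{2-n}\sqrt{\frac{2n}{(n-1)(1-m)}}+O\Big(\ln\frac1{1-m}\Big)\tag{18}$$

*turning points in its whole history. Such solutions exist on every level $m<1$ close to $1$. All other solutions on these levels have $O(1)$ turning points. The implied constants depend only on $n$.*

*Proof.* Take $U=\{r<r_0,\ |E|<\lambda\}$ with $\lambda$ much smaller than $r_0$. Let $\phi_-<1<\phi_+$ be the roots of $G(\phi)=m/n$, so that $\phi_\pm=1+O(\delta)$. For small $\delta$, the point $(0,\phi_+,0)$ lies in $U$ and on the level $m$.

By (16), an orbit on this level has $r<r_0/2$ while it is in $U$. By (17) it stays there for a finite time. It therefore enters through $E=\lambda$ and leaves through $E=-\lambda$. It does so only once, because $E$ is strictly decreasing. During the passage the angle $\theta$ increases by

$$\Delta\theta=\int\frac{\omega+O(\varrho)}{k\,(Z^2+\delta^2)}\,dZ=\frac{\pi\omega}{k\delta}+O\Big(\ln\frac1\delta\Big).$$

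We now convert this angle into a count. Between successive zeros of $s$, the angle increases by $\pi$, and $x$ is monotone and changes sign. At such a zero $hP=bh^2\phi\ge0$, so (4) shows that $\phi\notin(\phi_-,\phi_+)$. Equality $\phi=\phi_\pm$ there would require $h=P=0$, and hence $E=0$. So each half-turn on which $E\neq0$ crosses $\phi_-$ and $\phi_+$ exactly once each.

By (4), these crossings are exactly the zeros of $hP$. If $h=0$ at a crossing, then $E=s$. If $P=0$, then $s=-bh\phi$ and $E=h[b+O(r)]$ have opposite signs. Hence $h$ vanishes twice on each half-turn in which $s$ has the sign of $E$, and never on the others. These zeros are simple because $v\ne1$.

Since $E$ vanishes only once, the number of turning points in $U$ is $\Delta\theta/\pi+O(1)$. Substituting $\omega$, $k$ and $\delta$ gives (18).

A turning point outside $U$ has $h=0$, $\phi=\phi_\pm$ and $|P|=|E|\ge\lambda$. At most four of these have $|P|\ge P_0$, as in the proof of Theorem 1. The rest lie in a compact set that is independent of $m$ and contains no equilibrium. Lemma 2 bounds their number. ∎

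## 5. Discussion and Conclusions

We have shown that $R^n$-gravity with $n>1$ and $R>0$ admits a cyclic FRW universe exactly when $\frac32(1+w)<n<\frac32$. This answers the question of [11] for these theories. For every $n\in(1,\frac32)$ the range includes fluids with $w\ge-\frac13$, which satisfy all the standard energy conditions. Outside the range no solution has infinitely many turning points, so an endless sequence of growing cycles is excluded as well. In particular, neither dust nor radiation supports cycles.

The Einstein static theories with $n<\frac32$ form one edge of the cyclic region. Their static point is a centre only in the linear approximation. A nearby solution with $m<1$ bounces of the order of $(1-m)^{-1/2}$ times and then leaves for good. Even the orbits that converge to the static point are not asymptotically static, since they expand as $t^{1/(3-n)}$. A non-static solution can approach $\mathcal{ES}$ with a finite, non-zero limiting radius only if $w>0$.

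Theorem 2 shows that the attractors found in [9] account for almost every solution, and it lists all the exceptional endings. It also corrects their interpretation. The points $\mathcal L_\pm$, $\mathcal B_\pm$ and $\mathcal N_\pm$ are not Minkowski limits. The first two pairs are singularities of the $t^{1/2}$ type known from flat models [3, 5], and $\mathcal N_\pm$ represents $R$ reaching zero at finite time and radius. For $\frac54<n<\frac52$, which includes dust and radiation, an open set of solutions therefore begins with a Big Bang.

All our results concern homogeneous and isotropic solutions with $R>0$. We make no claim about the uniqueness or stability of the cyclic solutions, or about continuation through $R=0$.
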